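\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{theom}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ch}{\sf ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title[String functions at admissible levels]
{Modular transformations of string functions at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

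\begin{document}

\begin{abstract}
We determine the modular behaviour of the string functions of all admissible
modules of non-zero level over an untwisted affine Lie algebra of any rank $\ell$.
Up to finitely many explicit wall-crossing terms, they are mixed mock modular forms
of depth at most $\ell$ at positive level, and mixed false modular forms of depth
at most $\ell$ at negative level. The $S$-transform is a finite sum plus a
continuous part, which we compute from the poles of the character.
The same holds for branching functions of tensor products.
For principal admissible modules we also find the asymptotics of the string
functions. It shows that they are modular of weight $-\ell/2$
only in the integrable case.
\end{abstract}

\maketitle

\section{Introduction}

The string functions of a highest weight module over an affine Lie algebra
$\wh{\mf g}$ record its weight multiplicities along the null root.
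For integrable modules, V.~G.~Kac and D.~H.~Peterson proved in \cite{KP}
that they form a vector-valued modular form of weight $-\ell/2$,
where $\ell$ is the rank of $\mf g$.
The reason is that an integrable character is holomorphic, and therefore expands
into finitely many theta functions.
The characters of the admissible modules of Kac and Wakimoto \cite{KW88}
are still modular, but they have poles, and this argument breaks down.
To find the modular properties of their string functions and branching functions
is a long-standing open problem (see \cite{BM2}, \cite{KM}).
Mock modularity is expected at positive level and false modularity at negative
level \cite{BM1}, \cite{BM2}.
As far as we know, the existing results concern $A_{1}^{(1)}$ and isolated
examples of higher rank.

This paper solves the problem for every untwisted $\wh{\mf g}$ and every
admissible weight $\lambda$ of level $k\neq0$.
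The string functions $c^{\lambda}_{\mu}$ are Fourier coefficients of the character
along one particular contour. By moving the contour we single out finitely many
\emph{canonical coefficients} $h^{\lambda}_{\mu}$, and we prove the following.
\begin{enumerate}
\item[(A)] Each $h^{\lambda}_{\mu}$ has an explicit modular completion
$\wh c^{\,\lambda}_{\mu}(\tau,w)$ of weight $-\ell/2$ and depth at most $\ell$.
It is of mock type for $k>0$ and of false type for $k<0$.
\item[(B)] The difference $c^{\lambda}_{\mu}-h^{\lambda}_{\mu}$ is a finite
combination of forms of depth less than $\ell$, multiplied by rational powers of
$q$. It vanishes for the character of the parafermion vertex algebra.
\end{enumerate}
For principal admissible weights the resulting transformation law reads
\[
h^{\lambda}_{\mu}\Bigl(-\frac1\tau\Bigr)
=(-i\ve\tau)^{-\frac{\ell}{2}}\sum_{\lambda',\nu}S_{(\lambda,\mu),(\lambda',\nu)}
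\Bigl(h^{\lambda'}_{\nu}(\tau)
+\int_{-i\ve\infty}^{0}\partial_{w}\wh c^{\,\lambda'}_{\nu}(\tau,w)\,\dd w\Bigr),
\]
where $\ve=\sgn k$ and $S$ is a finite matrix.
The integrand is given by unary theta series and by the residues of the
characters. See Theorems \ref{main} and \ref{principal}.
In \S\ref{sec:asym} we show that at fractional principal admissible levels
$c^{\lambda}_{\mu}(iy)$ grows like $y^{\ell}e^{C/y}$ as $y\to0$,
whereas the integrable case gives $y^{\ell/2}e^{C/y}$.
So the continuous part cannot be dispensed with.

All of this is deduced from Theorem \ref{general}, which applies to meromorphic
Jacobi forms of any definite index with poles of any order along torsion
hyperplanes. We need this generality although the characters have simple poles:
their polar divisors are not normal crossing, so taking residues creates poles
of higher order.

We close with some comments on earlier work and on the ideas we borrow.
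\begin{itemize}
\item
The form of our transformation law follows R.~Sato \cite{Sa}; see also \cite{CR}.
For the $\mathcal N=2$ superconformal algebra, Sato kept a finite $S$-matrix on a
discrete set of atypical characters, and identified the remainder with an
integral over a continuous family of typical characters.
Our completions give a similar splitting for string functions.
In rank one our continuous part is again such an integral
(Appendix \ref{app:compare}).
\item
For $A_{1}^{(1)}$, negative levels were treated in \cite{ACR} and \cite{BM1}.
At positive levels, \cite{BM2} and \cite{KM} give polar-finite decompositions of
the characters, and \cite{BM1} gives the transformation law at level $\frac12$.
A rank two example of negative index is studied in \cite{BKMZ}.
The explicit identities with Ramanujan's functions in \cite{BM1}, \cite{BM2},
\cite{KM} are not our subject.
\item
In one elliptic variable, canonical coefficients and their completions are due to
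\cite{Zw} and \cite{DMZ} for positive index, and to \cite{BF} and \cite{Ol} for
poles of higher order. Negative index is treated in \cite{BRZ}.
For completions as Gaussian averages over contours, compare \cite{MP}.
The second modular variable $w$ is taken from \cite{BN} and \cite{BKMN}.
\item
Our regularized integral interpolates between integration over real cycles and the
principal value of \cite{HL}.
For elliptic functions with poles on diagonals, which have index zero,
regularized integrals and residue formulas for their anomaly appear in \cite{LZ1}
and \cite{LZ2}; see also \cite{OP}.
Proposition \ref{reg} is modelled on these formulas.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}

Let $V$ be a Euclidean space of dimension $n\geq0$, with a rational structure
$V_{\Q}$ on which the form $(\,\cdot\,|\,\cdot\,)$ is rational.
We extend the form bilinearly to $V_{\C}$ and write $|z|^{2}=(z|z)$.
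A lattice is a lattice of full rank in $V_{\Q}$, and $L^{*}$ is the dual of $L$.
Fix $k\in\Q\setminus\{0\}$ and put $\ve:=\sgn k$, $q:=e^{2\pi i\tau}$,
\begin{gather*}
\mathbb D:=\{(\tau,w)\in\HH\times\C\mid k\operatorname{Im}w<0,\ w\neq\tau\},\\
t:=\frac1{\tau-w},\qquad U:=-ik(\tau-w).
\end{gather*}
Powers are taken with the principal branch.
The group ${\sf SL}(2,\Z)$ acts diagonally on $\mathbb D$, and its usual
generators are $S$ and $T$. If $\gamma$ has lower row $(C,D)$, then
\begin{equation}\label{tlaw}
t(\gamma\tau,\gamma w)=(C\tau+D)^{2}\,t-C(C\tau+D).
\end{equation}

\subsection{Meromorphic Jacobi forms}

\begin{dfn}
A \emph{Jacobi form} on $V$ of weight $\kappa\in\Z$ and index $k$ is a polynomial
$\phi(\tau,w,z)=\sum_{j}\phi_{j}(\tau,z)t^{j}$, with $\phi_{j}$ meromorphic on
$\HH\times V_{\C}$, which satisfies the following conditions.
\begin{enumerate}
\item[(J1)] There is a lattice $L$ such that, for $\xi,\xi'\in L$,
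\[
\phi(\tau,w,z+\xi\tau+\xi')=e^{-\pi ik(|\xi|^{2}\tau+2(\xi|z))}\phi(\tau,w,z).
\]
\item[(J2)] We have $\phi|\gamma=\phi$ for $\gamma$ in a congruence subgroup, where
\[
(\phi|\gamma)(\tau,w,z):=(C\tau+D)^{-\kappa}e^{-\frac{\pi ikC|z|^{2}}{C\tau+D}}
\phi\Bigl(\gamma\tau,\gamma w,\frac{z}{C\tau+D}\Bigr).
\]
\item[(J3)] There is a finite set $\Sigma\subset V_{\Q}\setminus\{0\}$ such that
all poles lie on the hyperplanes $(\alpha|z)\in\Z\tau+\Z$, $\alpha\in\Sigma$.
\end{enumerate}
\end{dfn}

We always take $L$ so small that $k|\xi|^{2}\in2\Z$ and $(\alpha|\xi)\in\Z$ for
$\xi\in L$, $\alpha\in\Sigma$.
Then $\phi|\gamma$ is a Jacobi form with the same $L$ and $\Sigma$ for every
$\gamma\in{\sf SL}(2,\Z)$.
By (\ref{tlaw}), $\partial_{t}\phi$ is a Jacobi form of weight $\kappa-2$.

Let $\mathcal H$ be the set of hyperplanes in (J3).
We write $H\in\mathcal H$ as the zero set of
\[
l_{H}(z)=(e|z)-r\tau-s,
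\]
where $e\in V$ is a unit vector, chosen once for each direction, and
$re,se\in V_{\Q}$.
Put $V_{H}:=e^{\perp}$, let $\mu_{H}$ be the projection of $\mu\in V$ to $V_{H}$,
and define $d_{e}>0$ by $(e|L)=d_{e}\Z$.
For $\zeta\in(V_{H})_{\C}$, the Laurent expansion
\begin{equation}\label{desc}
e^{\pi ik(r^{2}\tau+2r(s+\sigma)+t\sigma^{2})}
\phi\bigl(\tau,w,\zeta+(r\tau+s+\sigma)e\bigr)
=\sum_{j}\phi^{H,j}(\tau,w,\zeta)\,\sigma^{-j}
\end{equation}
defines the \emph{descendants} $\phi^{H,j}$ of $\phi$. They vanish for large $j$.

\begin{lem}\label{desclem}
The function $\phi^{H,j}$ is a Jacobi form on $V_{H}$ of weight $\kappa-j$ and
index $k$. It does not change if $H$ is translated by $\xi\tau$ with
$\xi\in L\cap\R e$.
\end{lem}

\begin{proof}
Condition (J1) for $L\cap V_{H}$ and the last assertion follow from (J1) for
$\phi$. The other members of $\mathcal H$ cut $H$ in torsion translates of rational
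hyperplanes, which gives (J3).
Without the factor $e^{\pi ikt\sigma^{2}}$, the left side of (\ref{desc}) is the
translate of $\phi$ by the rational element $(re,se)$ of the Jacobi group,
evaluated at $\zeta+\sigma e$.
So it satisfies (J2) for a smaller congruence subgroup, as in
\cite[Theorem 1.3]{EZ}.
By (\ref{tlaw}), the factor $e^{\pi ikt\sigma^{2}}$ cancels the dependence of the
automorphy factor on $\sigma$. Comparing powers of $\sigma$ gives (J2).
\end{proof}

\subsection{Fourier coefficients}

The real hyperplanes $(e|a)=r$, for $H\in\mathcal H$, are called \emph{walls}.
Given $\mu\in V_{\Q}$, shrink $L$ so that $\mu\in L^{*}$.
For $a\in V$ on no wall, put
\[
c_{\mu}(\phi;a):=\frac{q^{-\frac{|\mu|^{2}}{2k}}}{\vol(V/L)}
\int_{V/L}\phi_{0}(\tau,a\tau+b)\,e^{-2\pi i(\mu|a\tau+b)}\,\dd b.
\]
This is independent of $L$, and it depends only on the chamber of $a$ by Cauchy's
theorem.

\begin{dfn}
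The \emph{canonical coefficient} $h_{\mu}(\phi)$ is the mean of $c_{\mu}(\phi;a)$
over a small sphere with centre $-\mu/k$. For $n=0$ it is $\phi_{0}$.
\end{dfn}

\subsection{Admissible modules}\label{adm}

Let $\mf g$ be a simple Lie algebra of rank $\ell$ and dual Coxeter number
$h^{\vee}$. Let $V$ be the real span of its root system $\Delta$, with long roots
of square length $2$. We write $Q,Q^{\vee},P,P^{\vee}\subset V$ for the root,
coroot, weight and coweight lattices, and
\[
\mathcal A:=\{x\in V\mid0<(\alpha|x)<1\text{ for all }\alpha\in\Delta_{+}\}.
\]
The finite part of a weight $\lambda$ of $\wh{\mf g}$ is denoted by $\bar\lambda$.

A weight $\lambda$ of level $k>-h^{\vee}$ is \emph{admissible} if
$\langle\lambda+\wh\rho,\beta^{\vee}\rangle\notin\Z_{\leq0}$ for all positive real
roots $\beta$, and the coroots which are integral on $\lambda$ span the same
rational space as all coroots.
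Then $k$ and $\bar\lambda$ are rational, and the integral Weyl group
$\wh W_{\lambda}$ contains a lattice of translations.
By \cite{KW88} (see \cite[Theorem 1.2]{KW08}), the normalized character of
$L(\lambda)$ is
\begin{equation}\label{KWchar}
\chi_{\lambda}=\frac{N_{\lambda}}{N_{0}},\qquad
N_{\lambda}(\tau,z):=\sum_{y\in\wh W_{\lambda}}\sgn(y)\,
q^{\frac{|\nu_{y}|^{2}}{2(k+h^{\vee})}}e^{2\pi i(\nu_{y}|z)},
\end{equation}
where $\nu_{y}$ is the finite part of $y(\lambda+\wh\rho)$.
Thus $N_{\lambda}$ is a finite signed sum of theta series of weight $\ell/2$ and
index $k+h^{\vee}$ with rational characteristics.
The denominator $N_{0}$ has index $h^{\vee}$, and its divisor consists of the
hyperplanes $(\alpha|z)\in\Z\tau+\Z$, $\alpha\in\Delta_{+}$, each taken once.
Hence, for $k\neq0$, $\chi_{\lambda}$ is a Jacobi form of weight $0$ and index $k$
which does not involve $t$.

The \emph{string functions} are defined by the expansion
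\[
\chi_{\lambda}(\tau,z)=\sum_{\mu\in\bar\lambda+Q}
c^{\lambda}_{\mu}(\tau)\,q^{\frac{|\mu|^{2}}{2k}}e^{2\pi i(\mu|z)},
\]
which converges for $z\in-\tau\mathcal A+V$. In other words,
$c^{\lambda}_{\mu}=c_{\mu}(\chi_{\lambda};a)$ for $a\in-\mathcal A$.

\section{Completion of the Fourier coefficients}

In this section $\phi$ is any Jacobi form of weight $\kappa$ and index $k$ on $V$.

\subsection{A regularized integral}

For $(a,b)\in V\times V$ put $z=a\tau+b$ and $z'=aw+b$.
For $v\in V$ consider the commuting vector fields
\[
Y_{v}:=\partial^{a}_{v}-\tau\partial^{b}_{v},\qquad
X_{v}:=\partial^{b}_{v}+tY_{v}.
\]
They satisfy $Y_{v}z=0$, $X_{v}z=v$, $X_{v}z'=0$ and $X_{v}a=tv$.
We also allow $t=0$, that is, $w=\infty$.

Let $\mathcal E$ be the span of the functions
$\psi(a,b)\prod_{H}l_{H}(z)^{-m_{H}}$, where $\psi\in C_{c}^{\infty}(V\times V)$,
the product is finite and $m_{H}\geq0$.
We regard them as functions on the complement of the poles.
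Such a function is \emph{simple} if all $m_{H}\leq1$ and the hyperplanes with
$m_{H}=1$ have linearly independent normals. Simple functions are integrable.

In the coordinates $(a,b)$, the hyperplane $H$ is given by $(e|a)=r$, $(e|b)=s$,
and we identify it with $V_{H}\times V_{H}$.
If $m\geq1$ is at least the order of the pole of $F\in\mathcal E$ along $H$, put
\[
\Res_{H}F:=\frac1{(m-1)!}\,X_{e}^{m-1}(l_{H}^{m}F)\Big|_{H}.
\]
This is independent of $m$, and it lies in the space $\mathcal E$ of the induced
arrangement on $V_{H}$.

\begin{prp}\label{reg}
For each $t\in\C$ there is a unique linear functional $I_{t}$ on $\mathcal E$ such
that $I_{t}(F)=\int F\,\dd a\,\dd b$ for simple $F$, and $I_{t}(X_{v}F)=0$ for all
$F$ and $v$. It has the following properties.
\begin{enumerate}
\item $I_{t}(F)$ is a polynomial in $t$, and
$I_{0}(F)=\int_{V}\bigl(\int_{V}F\,\dd b\bigr)\dd a$.
\item It is invariant under translations of $(a,b)$, and under the substitution
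\[
(\tau,w,z,z')\mapsto
\Bigl(\gamma\tau,\gamma w,\frac z{C\tau+D},\frac{z'}{Cw+D}\Bigr),
\qquad\gamma\in{\sf SL}(2,\Z).
\]
\item If $I^{H}_{t}$ denotes the corresponding functional on $H$, then
\begin{align}
I_{t}(Y_{v}F)&=2\pi i\sum_{H}(e|v)\,I^{H}_{t}(\Res_{H}F),\label{stokes}\\
(\partial_{t}I_{t})(F)&=2\pi i\sum_{H}I^{H}_{t}\bigl(\Res_{H}(l_{H}F)\bigr).
\label{deriv}
\end{align}
\end{enumerate}
\end{prp}

The proof is given in Appendix \ref{app:reg}.
By partitions of unity and translation invariance, $I_{t}$ and the formulas
(\ref{stokes}), (\ref{deriv}) descend to $V\times(V/L)$ and to $(V/L)^{2}$.
We write ${\sf I}_{t}$ for the functional on $V\times(V/L)$ divided by
$\vol(V/L)$.
For ${\sf I}_{t}$, the sums in (\ref{stokes}) and (\ref{deriv}) run over the set
$\mathcal H/L$ of hyperplanes modulo real translations.
Each term acquires the factor $d_{e}^{-1}$, because
$\vol(V/L)=d_{e}\vol(V_{H}/L\cap V_{H})$.

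\subsection{Definition of the completion}

For $\mu\in L^{*}$ put
\[
f_{\mu}:=q^{-\frac{|\mu|^{2}}{2k}}e^{-2\pi i(\mu|z)}\phi,\qquad
g_{\mu}(a):=e^{-\pi U|a+\mu/k|^{2}}.
\]

\begin{dfn}
We set $B_{\mu}(\phi):={\sf I}_{t}(f_{\mu}g_{\mu})$ and
$\wh c_{\mu}(\phi):=U^{n/2}B_{\mu}(\phi)$.
\end{dfn}

Informally, $\wh c_{\mu}(\phi)$ is a Gaussian average of $c_{\mu}(\phi;a)$ over all
contours. To see that it converges, write $f_{\mu}g_{\mu}=\phi\,G_{\mu}$.
Completing squares gives
\begin{equation}\label{Gmu}
\begin{split}
G_{\mu}&=e^{\pi ik\tau|a|^{2}}\,e^{-\pi ikw|a+\mu/k|^{2}}\,e^{-2\pi i(\mu|b)}\\
&=e^{\pi ikt|z-z'|^{2}}\,e^{-\pi iw|\mu|^{2}/k-2\pi i(\mu|z')},
\end{split}
\end{equation}
and (J1) gives
\begin{equation}\label{shift}
(\phi\,G_{\mu})(a+\xi,b)=(\phi\,G_{\mu+k\xi})(a,b)\qquad(\xi\in L).
\end{equation}
Since $k\operatorname{Im}w<0$, the functions $G_{\mu+k\xi}$ and their derivatives
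have Gaussian decay in $\xi$, uniformly on compact sets.
So an $L$-periodic partition of unity in $a$ defines ${\sf I}_{t}(f_{\mu}g_{\mu})$
as an absolutely convergent series.
The same holds after multiplication by a polynomial in $a$, and
(\ref{stokes}) and (\ref{deriv}) may be applied term by term.
The result does not depend on $L$. Summing (\ref{shift}) over $\xi$, we obtain
\begin{equation}\label{folded}
B_{\mu}(\phi)=\frac1{\vol(V/L)}\,I_{t}^{(V/L)^{2}}
\Bigl(\phi(\tau,w,z)\,e^{\pi ikt|z-z'|^{2}}\,\Theta_{\mu}(w,z')\Bigr),
\end{equation}
where
\[
\Theta_{\mu}(w,z'):=\sum_{\nu\in\mu+kL}e^{-\pi iw|\nu|^{2}/k-2\pi i(\nu|z')}.
\]
In particular $B_{\mu}(\phi)$ depends only on the class of $\mu$ in the finite
group $M:=L^{*}/kL$.

\subsection{Modular transformation of the completion}

For $H\in\mathcal H$ we abbreviate $x:=r+(e|\mu)/k$.
This is the signed distance from $-\mu/k$ to the wall of $H$.

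\begin{theom}\label{general}
The following hold.
\begin{enumerate}
\item $B_{\mu}(\phi)$ is holomorphic on $\mathbb D$. It is modular of weight
$(\kappa,n/2)$ in $(\tau,w)$ for a congruence subgroup, and
\begin{align*}
B_{\mu}(\phi)(\tau+1,w+1)&=e^{-\pi i|\mu|^{2}/k}B_{\mu}(\phi|T)(\tau,w),\\
B_{\mu}(\phi)\Bigl(-\frac1\tau,-\frac1w\Bigr)
&=\frac{\tau^{\kappa}(i\ve w)^{n/2}}{\sqrt{|M|}}
\sum_{\nu\in M}e^{2\pi i(\mu|\nu)/k}B_{\nu}(\phi|S)(\tau,w).
\end{align*}
\item $\lim_{y\to\infty}\wh c_{\mu}(\phi)(\tau,-i\ve y)=h_{\mu}(\phi)(\tau)$.
\item We have
\begin{align*}
\partial_{w}\wh c_{\mu}(\phi)=t^{2}\,\wh c_{\mu}(\partial_{t}\phi)
+\pi i\,U^{\frac12}&\sum_{H\in\mathcal H/L}
\frac{e^{-\pi ikwx^{2}-2\pi ikxs}}{d_{e}}\\
&\times\Bigl(t^{2}\,\wh c_{\mu_{H}}(\phi^{H,2})
-xt\,\wh c_{\mu_{H}}(\phi^{H,1})\Bigr).
\end{align*}
\item Let $a$ be a generic point of the wall $(e|a)=r$, and let
$a_{\pm}=a\pm\delta e$ with $\delta>0$ small. Then
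\begin{align*}
c_{\mu}(\phi;a_{+})-c_{\mu}(\phi;a_{-})
=-2\pi i\,q^{-\frac{kx^{2}}2}&\sum_{H}\frac{e^{-2\pi ikxs}}{d_{e}}\\
&\times\sum_{j\geq1}\frac{(-2\pi ikx)^{j-1}}{(j-1)!}\,
c_{\mu_{H}}(\phi^{H,j};a_{H}),
\end{align*}
where $H$ runs over the finitely many elements of $\mathcal H/L$ with this wall.
\end{enumerate}
\end{theom}

Theorem \ref{general} is proved in Appendix \ref{app:main}.
It splits the $S$-transform into a discrete and a continuous part.

\begin{cor}\label{Slaw}
Let $\tau\in\HH$, and assume $\operatorname{Re}\tau\neq0$ if $k<0$. Then
\begin{align*}
h_{\mu}(\phi)\Bigl(-\frac1\tau\Bigr)
=\frac{\tau^{\kappa}(-i\ve\tau)^{-n/2}}{\sqrt{|M|}}
&\sum_{\nu\in M}e^{2\pi i(\mu|\nu)/k}\\
&\times\Bigl(h_{\nu}(\phi|S)(\tau)
+\int_{-i\ve\infty}^{0}\partial_{w}\wh c_{\nu}(\phi|S)(\tau,w)\,\dd w\Bigr),
\end{align*}
with convergent improper integrals along the imaginary axis.
\end{cor}

\begin{proof}
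Put $w=-i\ve/y$ in Theorem \ref{general} (1), so that $-1/w=-i\ve y$ and
$i\ve w=1/y$. Multiply by $(|k|y)^{n/2}$ and let $y\to\infty$.
By (2), the left side tends to $h_{\mu}(\phi)(-1/\tau)$.
The matrix $(e^{2\pi i(\mu|\nu)/k})$ is invertible, so each
$B_{\nu}(\phi|S)(\tau,w)$ has a limit as $w\to0$.
On the path of integration $U$ avoids $\R_{\leq0}$, and it tends to $-ik\tau$ as
$w\to0$. By (2) again, the limit of $B_{\nu}(\phi|S)$ is $(-ik\tau)^{-n/2}$ times
the bracket in the statement.
\end{proof}

\subsection{Depth}

A \emph{completed form} of weight $\kappa$ is a function $U^{m/2}B$, where $m\in\Z$
and $B$ is holomorphic on $\mathbb D$ and modular of weight $(\kappa+m/2,m/2)$ for
a congruence subgroup.
For $k>0$, its restriction to $w=\bar\tau$ is a real-analytic modular form of
weight $\kappa$.

\begin{dfn}\label{depth}
Put $\mf M^{-1}:=\{0\}$. For $d\geq0$, let $\mf M^{d}$ be the smallest set of
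completed forms which contains $0$, and which contains $F$ whenever
$\partial_{w}F$ is a finite sum of terms
\[
t^{2}F_{0},\qquad U^{-\frac32}\theta_{1/2}\,F_{1},\qquad
U^{-\frac12}\theta_{3/2}\,F_{2}
\qquad(F_{0}\in\mf M^{d},\ F_{1},F_{2}\in\mf M^{d-1}).
\]
Here $\theta_{j}$ is a unary theta series of weight $j$ in $-\ve w$.
The limit of an element of $\mf M^{d}$ as $w\to-i\ve\infty$ is called a
\emph{mixed mock} (for $k>0$) or \emph{mixed false} (for $k<0$)
\emph{modular form of depth at most $d$}.
\end{dfn}

\begin{rem}
This is the recursive definition of Zagier--Zwegers and of \cite[\S1]{BKMN},
except that we give quasi-modular forms depth zero.
If the terms $t^{2}F_{0}$ are counted too, as in \cite{BKMN}, the depth remains
finite but may be larger.
We impose no condition at the cusps. For the characters (\ref{KWchar}), the forms
on $V=0$ at which the recursion stops are iterated Laurent coefficients of a
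quotient of theta series at torsion points, so they are meromorphic at the cusps.
\end{rem}

\begin{cor}\label{depthcor}
\begin{enumerate}
\item $\wh c_{\mu}(\phi)$ lies in $\mf M^{n}$ and has weight $\kappa-n/2$.
\item For every chamber, $c_{\mu}(\phi;a)-h_{\mu}(\phi)$ is a finite linear
combination of functions $q^{\varrho}h_{\nu}(\psi)$, where $\varrho\in\Q$ and
$\psi$ is an iterated descendant of $\phi$ on a space of dimension less than $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set $\mathcal H/L$ splits into finitely many classes under the translations
by $(L\cap\R e)\tau$. Along a class $s$ is fixed, $x$ runs over an arithmetic
progression, and $\phi^{H,j}$ is constant by Lemma \ref{desclem}.
The sums
\[
\sum_{x}e^{-\pi ikwx^{2}-2\pi ikxs},\qquad
\sum_{x}x\,e^{-\pi ikwx^{2}-2\pi ikxs}
\]
are unary theta series of weights $\frac12$ and $\frac32$, since $kx^{2}$ and $kxs$
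are rational. As $t=-ik/U$, the claim follows from Theorem \ref{general} (1) and
(3), by induction on $n$ and then on the degree of $\phi$ in $t$.

(2) By definition, $h_{\mu}(\phi)$ is a convex combination of the $c_{\mu}(\phi;a')$
for finitely many chambers. Each of them is reached from $a$ by crossing finitely
many walls. Apply Theorem \ref{general} (4) and induction on $n$.
\end{proof}

\section{Modular transformation law of string functions}

We use the notation of \S\ref{adm}, and write
$h^{\lambda}_{\mu}:=h_{\mu}(\chi_{\lambda})$ and
$\wh c^{\,\lambda}_{\mu}:=\wh c_{\mu}(\chi_{\lambda})$.

\subsection{Arbitrary admissible weights}

The main result of the paper is the following.

\begin{theom}\label{main}
Let $\lambda$ be an admissible weight of level $k\neq0$, and let
$\mu\in\bar\lambda+Q$.
\begin{enumerate}
\item The function $h^{\lambda}_{\mu}$ depends only on $\mu$ modulo $kL$.
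It is a mixed mock modular form if $k>0$, and a mixed false modular form if $k<0$,
of weight $-\ell/2$ and depth at most $\ell$.
Its completion is $\wh c^{\,\lambda}_{\mu}$, and its $S$-transform is given by
Corollary \ref{Slaw} and Theorem \ref{general} (3).
\item We have a finite expansion
\[
c^{\lambda}_{\mu}=h^{\lambda}_{\mu}+\sum_{i}q^{\varrho_{i}}h_{i},
\]
where $\varrho_{i}\in\Q$ and the $h_{i}$ are forms of the same type and of depth at
most $\ell-1$. They are computed by Theorem \ref{general} (4).
\item If $\bar\lambda\in Q$, then $c^{\lambda}_{0}=h^{\lambda}_{0}$.
\end{enumerate}
\end{theom}

\begin{proof}
Since $\chi_{\lambda}$ is a Jacobi form of weight $0$, parts (1) and (2) follow
from Theorem \ref{general} and Corollaries \ref{Slaw} and \ref{depthcor}.
If $\bar\lambda\in Q$, then $N_{\lambda}$ is anti-invariant under the finite Weyl
group and periodic under $Q^{\vee}$.
So it vanishes on the hyperplanes $(\alpha|z)\in\Z$, and $\chi_{\lambda}$ has no
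pole over the walls through $0$.
Thus all chambers adjacent to $0$, among them $-\mathcal A$, give the same
coefficient.
\end{proof}

For the vacuum module, $\eta^{\ell}c^{\lambda}_{0}$ is the character of the
parafermion vertex algebra, which is the commutant of the Heisenberg subalgebra in
$L_{k}(\mf g)$. By (3), it is itself mixed mock or mixed false modular of weight
$0$.

\subsection{Principal admissible weights}

An admissible weight is \emph{principal} if its integral coroot system is
isomorphic to that of $\wh{\mf g}$.
Then $k+h^{\vee}=p/u$ with coprime positive integers $p,u$, where $p\geq h^{\vee}$
and $u$ is prime to the lacing number. The case $u=1$ is the integrable one.
Let $Pr^{k}$ be the finite set of these weights modulo the null root $\delta$.
By \cite[Theorem 1.3 (a)]{KW08},
\[
\chi_{\lambda}|S=\sum_{\lambda'\in Pr^{k}}a(\lambda,\lambda')\,\chi_{\lambda'}
\]
with an explicit matrix $a(\lambda,\lambda')$.
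For $\lambda\in Pr^{k}$, the group $\wh W_{\lambda}$ contains the translations by
$uQ^{\vee}$, and $\bar\lambda\in u^{-1}P$. So we may take $L=uQ^{\vee}$. Put
\[
M=u^{-1}P/(p-uh^{\vee})Q^{\vee},\qquad
S_{(\lambda,\mu),(\lambda',\nu)}
:=\frac{a(\lambda,\lambda')}{\sqrt{|M|}}\,e^{2\pi i(\mu|\nu)/k}.
\]

\begin{theom}\label{principal}
Let $k\neq0$, $\lambda\in Pr^{k}$ and $\mu\in M$.
For $\tau$ as in Corollary \ref{Slaw},
\[
h^{\lambda}_{\mu}\Bigl(-\frac1\tau\Bigr)
=(-i\ve\tau)^{-\frac\ell2}\sum_{\lambda'\in Pr^{k}}\sum_{\nu\in M}
S_{(\lambda,\mu),(\lambda',\nu)}
\Bigl(h^{\lambda'}_{\nu}(\tau)
+\int_{-i\ve\infty}^{0}\partial_{w}\wh c^{\,\lambda'}_{\nu}\,\dd w\Bigr),
\]
and the integrands are given by
\[
\partial_{w}\wh c^{\,\lambda}_{\mu}
=-\pi k\,U^{-\frac12}\sum_{H\in\mathcal H/L}
\frac{x\,e^{-\pi ikwx^{2}-2\pi ikxs}}{d_{e}}\,
\wh c_{\mu_{H}}\bigl(\chi_{\lambda}^{H,1}\bigr).
\]
\end{theom}

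\begin{proof}
The first formula is Corollary \ref{Slaw}.
The second is Theorem \ref{general} (3): we have $\partial_{t}\chi_{\lambda}=0$,
and $\chi_{\lambda}^{H,2}=0$ because the poles are simple.
\end{proof}

\begin{ex}
For $u=1$ the characters have no poles. Then the integrals vanish and
$h^{\lambda}_{\mu}=c^{\lambda}_{\mu}$, so we recover the formula of \cite{KP}.
\end{ex}

\subsection{Branching functions}

Let $\lambda_{1},\ldots,\lambda_{m}$ be admissible of levels $k_{1},\ldots,k_{m}$,
and assume that $K:=h^{\vee}+\sum_{i}k_{i}\neq0$.
For $z\in-\tau\mathcal A+V$, expand
\[
N_{0}\,\chi_{\lambda_{1}}\cdots\chi_{\lambda_{m}}
=\sum_{\mu}b_{\mu}(\tau)\,q^{\frac{|\mu|^{2}}{2K}}e^{2\pi i(\mu|z)}.
\]
The series $b_{\mu}$ counts, with signs, the Verma characters with finite weight
$\mu-\rho$ in the tensor product of the $L(\lambda_{i})$.
If the product is a direct sum of admissible modules, the usual branching functions
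are among the $b_{\mu}$.

\begin{cor}
Parts (1) and (2) of Theorem \ref{main} hold for the branching functions $b_{\mu}$,
with $K$ in place of $k$ and with weight $0$.
\end{cor}

\begin{proof}
The function $\eta^{-\ell}N_{0}\chi_{\lambda_{1}}\cdots\chi_{\lambda_{m}}$ is a
Jacobi form of weight $0$ and index $K$.
Apply Corollaries \ref{Slaw} and \ref{depthcor} to it, and multiply by
$\eta(\tau)^{\ell}$.
\end{proof}

\section{Asymptotic behaviour of string functions}\label{sec:asym}

Throughout this section $\lambda\in Pr^{k}$ and $u\geq2$.
Put $g:=(1-h^{\vee}/pu)\dim\mf g$.
By \cite[Theorem 1.3 (b)]{KW08}, if $x\in V_{\C}$ and $(\alpha|x)\notin\Z$ for all
$\alpha\in\Delta$, then
\begin{equation}\label{KWasym}
\chi_{\lambda}(iy,-iyx)\sim{\sf b}_{\lambda}(x)\,e^{\frac{\pi g}{12y}},\qquad
{\sf b}_{\lambda}(x)=a_{\lambda}\prod_{\alpha\in\Delta_{+}}
\frac{\sin\bigl(\pi(\alpha|x-\beta)/u\bigr)}{\sin\pi(\alpha|x)}
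\end{equation}
as $y\to+0$. Here $\beta\in P^{\vee}$ and $a_{\lambda}\neq0$ are explicit.

\begin{theom}\label{asym}
For all $\mu\in\bar\lambda+Q$ and $x\in\mathcal A$, we have
\[
c^{\lambda}_{\mu}(iy)\sim C_{\lambda}\,y^{\ell}\,e^{\frac{\pi g}{12y}}
\quad(y\to+0),\qquad
C_{\lambda}=\frac1{\vol(V/P^{\vee})}\int_{V}{\sf b}_{\lambda}(x+iv)\,\dd v>0.
\]
\end{theom}

\begin{proof}
For $v\in V$ put
$F_{y}(v):=\chi_{\lambda}(iy,-iy(x+iv))/\chi_{\lambda}(iy,-iyx)$.
Let $\alpha_{1},\ldots,\alpha_{\ell}$ be the simple roots of $\mf g$.
The set $\Omega_{y}:=\{v\mid y|(\alpha_{j}|v)|\leq\frac12\text{ for all }j\}$ is a
fundamental domain for $y^{-1}P^{\vee}$, so Fourier inversion gives
\begin{equation}\label{inversion}
c^{\lambda}_{\mu}(iy)\,e^{-\pi y|\mu|^{2}/k+2\pi y(\mu|x)}
=\frac{y^{\ell}\chi_{\lambda}(iy,-iyx)}{\vol(V/P^{\vee})}
\int_{\Omega_{y}}F_{y}(v)\,e^{-2\pi iy(\mu|v)}\,\dd v.
\end{equation}
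By (\ref{KWasym}), $F_{y}$ tends pointwise to
$F(v):={\sf b}_{\lambda}(x+iv)/{\sf b}_{\lambda}(x)$, and
${\sf b}_{\lambda}(x)>0$.

We now dominate $F_{y}$.
By \cite[Theorem 1.2 (b)]{KW08}, $N_{\lambda}$ is the numerator of an integrable
character for the integral root system of $\lambda$, whose null root is $u\delta$.
Dividing by the denominator of $\wh{\mf g}$, we get
\[
\ch L(\lambda)=\Pi\cdot\prod_{\omega}(1-e^{-\omega})^{-1},
\]
where $\omega$ runs over the non-integral positive real roots, and the series $\Pi$
has non-negative coefficients.
For each $\alpha\in\Delta$, the integers $m$ for which $\alpha+m\delta$ is integral
form one class modulo $u$.
Since $u\geq2$, we can choose non-integral roots $\pm\alpha_{j}+m_{j}^{\pm}\delta$
with $m_{j}^{\pm}\in\{1,2\}$.
Put $\varkappa_{j}^{\pm}:=m_{j}^{\pm}\pm(\alpha_{j}|x)\in(0,3)$. Then
\[
F_{y}(v)=E_{y}(v)\prod_{j,\pm}
\frac{1-e^{-2\pi y\varkappa_{j}^{\pm}}}
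{1-e^{-2\pi y(\varkappa_{j}^{\pm}\pm i(\alpha_{j}|v))}},
\]
where $E_{y}$ is the characteristic function of a probability measure on $V$.
We have
\[
|1-\varrho e^{i\vartheta}|^{2}=(1-\varrho)^{2}+4\varrho\sin^{2}(\vartheta/2).
\]
So there is $c>0$ such that, for $y\leq1$ and $v\in\Omega_{y}$,
\[
|F_{y}(v)|\leq\prod_{j}\bigl(1+c(\alpha_{j}|v)^{2}\bigr)^{-1}.
\]
This bound is integrable. Dominated convergence in (\ref{inversion}) gives the
asserted formula once we know that $\int F>0$.

The factor indexed by $(j,\pm)$ tends to
$\varkappa_{j}^{\pm}/(\varkappa_{j}^{\pm}\pm i(\alpha_{j}|v))$, which is the
characteristic function of an exponential law on the ray $\mp\R_{>0}\alpha_{j}$.
The convolution of these $2\ell$ laws has a bounded, continuous and everywhere
positive density on $V$.
The functions $E_{y}$ converge pointwise to a continuous function, which is a
characteristic function by L\'evy's theorem.
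Hence $F$ is the characteristic function of a measure with a continuous and
everywhere positive density.
The integral of $F$ is $(2\pi)^{\ell}$ times the value of that density at $0$.
\end{proof}

\begin{cor}
For $u\geq2$ and $\varrho\in\R$, the function $q^{\varrho}c^{\lambda}_{\mu}$ is not
a weakly holomorphic modular form of weight $-\ell/2$ for any subgroup of finite
index.
\end{cor}

\begin{proof}
The expansion at the cusp $0$ shows that such a form, if non-zero, is asymptotic
to $Cy^{\ell/2}e^{C'/y}$ at $\tau=iy$.
\end{proof}

\begin{rem}
We have not determined the exact depth.
We expect it to be $\ell$ for the parafermion characters whenever $u\geq2$.
\end{rem}

\appendix

\section{Proof of the properties of the regularized integral}\label{app:reg}

This appendix contains the proof of Proposition \ref{reg}.

\subsection{Existence and uniqueness}

We first reduce to independent normals.
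Suppose that some factors $l_{1},\ldots,l_{m}$ of a denominator satisfy a relation
$\sum_{j}c_{j}l_{j}=c$, with non-zero real numbers $c_{j}$ and a constant $c$.
If $c\neq0$, multiply the fraction by $1=\sum_{j}c_{j}l_{j}/c$.
If $c=0$, multiply it by $1=-\sum_{j>1}c_{j}l_{j}/(c_{1}l_{1})$.
After finitely many such steps, every term has lost one of these factors.
Note that $c\in\R\tau+\R$ is either identically zero or nowhere zero on $\HH$.

When the normals are independent, $\prod_{j}l_{j}^{-m_{j}}$ is a derivative of
$\prod_{j}l_{j}^{-1}$ with respect to $z$.
On functions of $z$, the field $X_{v}$ acts as $\partial_{v}$ for every $t$.
So every $F\in\mathcal E$ can be written as
\begin{equation}\label{present}
F=\sum_{i}\psi_{i}\cdot P_{i}(X)R_{i}.
\end{equation}
Here $\psi_{i}\in C_{c}^{\infty}$, the $P_{i}$ are polynomials, the $R_{i}$ are
products of factors $l_{H}^{-1}$ with independent normals, and none of these data
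depends on $t$.
By the Leibniz rule, $\mathcal E$ is therefore spanned by the simple functions and
the functions $X_{v}F$. This proves uniqueness.

For existence, define
\begin{equation}\label{Idef}
I_{t}(F):=\sum_{i}\int R_{i}\cdot P_{i}(-X)\psi_{i}\,\dd a\,\dd b,
\end{equation}
which is a polynomial in $t$.
Suppose that $w$ is real. Then $X_{v}=t(\partial^{a}_{v}-w\partial^{b}_{v})$ is a
multiple of a real vector field tangent to the fibres of $(a,b)\mapsto aw+b$.
Almost every fibre misses the poles, since $(e|aw+b)=rw+s$ on $H$.
Integration by parts along the fibres and Fubini's theorem show that (\ref{Idef})
is the iterated integral of $F$, taken first along the fibres.
The same holds for $t=0$ and the map $(a,b)\mapsto a$.

Thus, for infinitely many $t$, the value (\ref{Idef}) is independent of the
presentation (\ref{present}), is linear in $F$, and satisfies
$I_{t}(\partial^{b}_{v}F)+tI_{t}(Y_{v}F)=0$.
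These are polynomial identities in $t$, so they hold for all $t$.
This proves existence and (1).

The substitution in (2) is induced by a linear change of $(a,b)$ which preserves
the measure and $L\times L$.
It preserves simple functions, and it multiplies $X_{v}$ by $C\tau+D$.
So (2) follows from uniqueness. The same argument applies to translations.

\subsection{The residue formulas}

The Leibniz rule gives $\Res_{H}(X_{e}F)=0$, and
$\Res_{H}(X_{v}F)=X_{v}\Res_{H}F$ for $v\perp e$. Hence, for all $v\in V$,
\begin{equation}\label{resrule}
\begin{split}
I_{t}^{H}\bigl(\Res_{H}(X_{v}F)\bigr)&=0,\\
I_{t}^{H}\bigl(\Res_{H}(l_{H}X_{v}F)\bigr)&=-(e|v)\,I_{t}^{H}(\Res_{H}F).
\end{split}
\end{equation}

Both sides of (\ref{stokes}) vanish on the images of the fields $X$,
by (\ref{resrule}) and because $X$ and $Y$ commute.
So it suffices to treat simple $F$.
Using the $l_{j}$ as coordinates, we reduce to the one-variable identity of
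distributions
\[
(\partial_{a}-\tau\partial_{b})\frac1{a\tau+b}=-2\pi i\,\delta(a)\delta(b),
\]
which is the Cauchy--Pompeiu formula. This proves (\ref{stokes}).

Both sides of (\ref{deriv}) vanish on simple functions.
Differentiating $I_{t}(X_{v}F)=0$ in $t$ gives
$(\partial_{t}I_{t})(X_{v}F)=-I_{t}(Y_{v}F)$.
By (\ref{stokes}) and (\ref{resrule}), this equals the right side of (\ref{deriv})
evaluated at $X_{v}F$. This proves (\ref{deriv}). \qed

\section{Proof of the transformation law}\label{app:main}

We prove the four parts of Theorem \ref{general} in order.

\subsection{Modularity}

Locally, $\phi$ is a holomorphic function of $(\tau,z)$, polynomial in $t$, divided
by a product of forms $l_{H}$.
The reduction to (\ref{present}) is holomorphic in $\tau$, and the $R_{i}$ have
integrable bounds locally uniformly in $\tau$.
So (\ref{Idef}) and (\ref{folded}) show that $B_{\mu}(\phi)$ is holomorphic.

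Under the substitution of Proposition \ref{reg} (2), the exponent
$t|z-z'|^{2}$ becomes
\[
t|z-z'|^{2}-\frac{C|z|^{2}}{C\tau+D}+\frac{C|z'|^{2}}{Cw+D}.
\]
In (\ref{folded}), the two new terms cancel the exponential automorphy factors of
$\phi$ and of $\Theta_{\mu}$.
So $B_{\mu}(\phi)$ transforms like $\phi$ in $\tau$ and like $\Theta_{\mu}$ in $w$.
The series $\Theta_{\mu}$ has weight $n/2$ for a congruence subgroup, and
$\Theta_{\mu}(w+1,z')=e^{-\pi i|\mu|^{2}/k}\Theta_{\mu}(w,z')$.
Poisson summation gives
\[
\Theta_{\mu}\Bigl(-\frac1w,\frac{z'}w\Bigr)
=\frac{(i\ve w)^{n/2}}{\sqrt{|M|}}\,e^{-\pi ik|z'|^{2}/w}
\sum_{\nu\in M}e^{2\pi i(\mu|\nu)/k}\,\Theta_{\nu}(w,z').
\]
This proves (1).

\subsection{The limit}

Let $w=-i\ve y$ with $y\to\infty$. Then $t\to0$ and $U=|k|y-ik\tau$.
The function $\tilde g:=U^{n/2}g_{\mu}$ is a Gaussian of integral $1$ and width
about $|t|^{1/2}$, centred at $-\mu/k$.
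Choose $\psi\in C_{c}^{\infty}(V)$ equal to $1$ near $-\mu/k$, and supported in a
ball which meets only the walls through this point.

By (\ref{shift}) and the first line of (\ref{Gmu}), the term
${\sf I}_{t}((1-\psi(a))f_{\mu}\tilde g)$ is exponentially small in $y$.
Indeed, (\ref{Idef}) involves finitely many derivatives, and they contribute only
powers of $y$ and $|\xi|$.

Now consider ${\sf I}_{t}(\psi f_{\mu}\tilde g)$, and assume first that
$\phi=\phi_{0}$.
After a partition of unity in $b$, write $\psi f_{\mu}$ in the form
(\ref{present}), and expand $X=\partial^{b}+tY$ in (\ref{Idef}).
Since $\tilde g$ depends only on $a$, the coefficient of $t^{j}$ involves
derivatives of $\tilde g$ of order at most $j$.
The integral of $|R_{i}|$ over a bounded set of $b$ has only logarithmic
singularities in $a$, so it lies locally in $L^{m}$ for every $m<\infty$.
By H\"older's inequality, the term containing $t^{j}$ is $O(|t|^{j/2-\delta})$ for
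every $\delta>0$.
Hence the terms with $j\geq1$ tend to $0$.
The same estimate disposes of the summands $\phi_{j}t^{j}$, $j\geq1$, of a general
$\phi$. By Proposition \ref{reg} (1), what remains is
\[
\int_{V}\psi(a)\,c_{\mu}(\phi;a)\,\tilde g(a)\,\dd a.
\]
On the support of $\psi$, the function $c_{\mu}(\phi;a)$ is constant along the rays
from $-\mu/k$. As $\tilde g$ is radial, the integral tends to $h_{\mu}(\phi)$.
This proves (2).

\subsection{Computation of the continuous part}

Fix $\tau$. We differentiate $\wh c_{\mu}(\phi)={\sf I}_{t}(f_{\mu}\tilde g)$ in
$t$, which enters through $\phi$, ${\sf I}_{t}$ and $\tilde g$.
The first contribution is $\wh c_{\mu}(\partial_{t}\phi)$, and the second is given
by (\ref{deriv}). For the third, we use
\[
\partial_{t}\tilde g=-\frac1{4\pi ik}\sum_{i}\partial_{v_{i}}^{2}\tilde g,\qquad
\partial_{v}\tilde g=\frac{2\pi ik}t\,(v|a+\mu/k)\,\tilde g,
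\]
where $(v_{i})$ is an orthonormal basis of $V$.
Since $Y_{v}f_{\mu}=0$, we have
$f_{\mu}\partial_{v}^{2}\tilde g=Y_{v}(f_{\mu}\partial_{v}\tilde g)$, and
(\ref{stokes}) applies. Adding up, we obtain
\begin{equation}\label{sum}
\partial_{t}\wh c_{\mu}(\phi)=\wh c_{\mu}(\partial_{t}\phi)
+\sum_{H\in\mathcal H/L}\frac{\pi i}{d_{e}}\,{\sf I}^{H}_{t}\Res_{H}
\Bigl[\Bigl(2l_{H}-\frac{(e|a+\mu/k)}t\Bigr)f_{\mu}\tilde g\Bigr].
\end{equation}

The function in square brackets is meromorphic in the pair $(z,a)$.
So $\Res_{H}$ is its coefficient of $\sigma^{-1}$ after the substitution
\[
z=\zeta+(r\tau+s+\sigma)e,\qquad a=a_{H}+(r+t\sigma)e.
\]
The first factor becomes $2\sigma-(x+t\sigma)/t=\sigma-x/t$.
Put $\mu_{e}:=(e|\mu)=k(x-r)$.
The part of the exponent of $f_{\mu}\tilde g$ which belongs to the direction $e$ is
$\pi i$ times
\begin{multline*}
\frac kt(x+t\sigma)^{2}-2\mu_{e}(r\tau+s+\sigma)-\frac{\tau\mu_{e}^{2}}k\\
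=-kwx^{2}-2kxs+k\bigl(r^{2}\tau+2r(s+\sigma)+t\sigma^{2}\bigr).
\end{multline*}
The last summand is the exponent in (\ref{desc}).
The remaining factors of $f_{\mu}\tilde g$ are $U^{1/2}$ and those which define
$\wh c_{\mu_{H}}$ on $V_{H}$.
So the term of $H$ in (\ref{sum}) equals
\[
\frac{\pi i}{d_{e}}\,U^{\frac12}\,e^{-\pi ikwx^{2}-2\pi ikxs}
\Bigl(\wh c_{\mu_{H}}(\phi^{H,2})-\frac xt\,\wh c_{\mu_{H}}(\phi^{H,1})\Bigr).
\]
Since $\partial_{w}=t^{2}\partial_{t}$, this proves (3).

\subsection{Wall-crossing}

Take $t=0$, and let $\psi\in C_{c}^{\infty}(V)$ be supported near the given point
of the wall. Apply (\ref{stokes}) to $F=\psi(a)f_{\mu}$ and $v=e$.
The left side is $\int c_{\mu}(\phi;a)\,\partial_{e}\psi\,\dd a$.
This is minus the jump of $c_{\mu}$ times the integral of $\psi$ over the wall.
On the right side, (\ref{desc}) shows that at $z=\zeta+(r\tau+s+\sigma)e$ we have
\[
f_{\mu}=q^{-\frac{kx^{2}}2}e^{-2\pi ikx(s+\sigma)}\,
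q^{-\frac{|\mu_{H}|^{2}}{2k}}e^{-2\pi i(\mu_{H}|\zeta)}
\sum_{j}(\phi^{H,j})_{0}\,\sigma^{-j}.
\]
Taking the coefficient of $\sigma^{-1}$ gives (4). \qed

\section{Comparison with the results in rank one}\label{app:compare}

\subsection{Typical characters}

Let $\mf g=\mf{sl}_{2}$ and $k>0$.
The residue $R_{H}:=\chi_{\lambda}^{H,1}$ is a function of $\tau$ alone.
By (\ref{KWchar}), it is a constant multiple of $\eta^{-2}$ times a Virasoro
minimal model character (cf.~\cite{CR}).
Integrating the second formula of Theorem \ref{principal}, we get
\[
\wh c^{\,\lambda}_{\mu}(\tau,w)-h^{\lambda}_{\mu}(\tau)
=-i\sum_{H\in\mathcal H/L}\frac{e^{-\pi ikwx^{2}-2\pi ikxs}}{d_{e}}
\int_{\R}\frac{x}{x^{2}+v^{2}}\,e^{-\pi Uv^{2}}R_{H}(\tau)\,\dd v.
\]
At $w=0$ the factor $e^{-\pi Uv^{2}}R_{H}$ becomes $q^{kv^{2}/2}R_{H}$.
Up to a constant, this is the string function of a typical (relaxed) module,
continued to an imaginary weight.
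So the continuous part is an integral over typical characters, as in \cite{Sa}.

\subsection{The level $\frac12$}

Let $k=\frac12$, let $\lambda$ be the vacuum weight, and let $\mu=0$.
The poles lie on $(\alpha|z)\in m\tau+\Z$ with $m$ odd, so that $x=m/\sqrt2$.
Put $\mathcal J:=q^{9/40}\sum_{j\in\Z}(-1)^{j}q^{j(5j-3)/2}$.
From (\ref{KWchar}) we find, for fixed $m$,
\[
\sum_{H}\frac{e^{-2\pi ikxs}}{d_{e}}R_{H}
=(-1)^{\frac{m-1}2}\frac{\mathcal J}{2\pi i\,\eta^{3}}.
\]
Theorem \ref{principal} then gives
\[
\partial_{w}\wh c^{\,\lambda}_{0}
=\frac i2\,\frac{\mathcal J(\tau)}{\eta(\tau)^{3}}\,
\frac{\eta(-w)^{3}}{\sqrt{-i(\tau-w)}}.
\]
Its integral is exactly the correction term in \cite[Theorem 2.3]{BM1}.

\end{document}
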